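\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title{{\bf Principal permanents: no inequality of Sz\'asz type}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sz\'asz's inequality says that the normalized product of the principal $k\times k$
minors of a positive semidefinite matrix decreases with~$k$. Its analogue for
permanents, with the direction reversed, would refine the permanental Hadamard
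inequality of Marcus. We prove that this analogue is false. For every $n\ge 10^6$
there is a correlation matrix $A$ of order~$n$ and rank two whose principal
subpermanents of order $n-1$ have a product larger than $(\per A)^{n-1}$.
Moreover, the largest possible quotient of these two numbers is $(\Theta(\log n))^n$.
\end{abstract}

\section{Introduction}

Several classical inequalities for the determinant of a positive semidefinite
Hermitian matrix $A$ of order $n$ hold for the permanent with the direction reversed.
Write $A[S]$ for the principal submatrix with the index set $S\subseteq[n]$.
Marcus~\cite{marcus} proved the counterpart $\per A\ge a_{11}\cdots a_{nn}$ of
Hadamard's inequality, and Lieb~\cite{lieb} proved the counterpart
\begin{equation}\label{eq:lieb}
 \per A\ \ge\ \per A[S]\cdot\per A[[n]\setminus S]
\end{equation}
of Fischer's inequality.

The other classical refinement of Hadamard's inequality is due to
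Sz\'asz~\cite{szasz}, cf.~\cite[\S7.8]{hj}. It interpolates between the product of
the diagonal entries and the determinant:
$$
 d_1(A)\ge d_2(A)\ge\cdots\ge d_n(A),\qquad
 d_k(A):=\Big(\prod_{|S|=k}\det A[S]\Big)^{1/\binom{n-1}{k-1}} .
$$
Let $p_k(A)$ be defined in the same way with permanents in place of determinants.
Is it true that
\begin{equation}\label{eq:szasz}
 p_k(A)\le p_l(A)\qquad\mbox{for $1\le k<l\le n$?}
\end{equation}
We know of neither a proof nor a counterexample in the literature.
There is some evidence for~\eqref{eq:szasz}. It holds for $k\le2$, and it follows
from~\eqref{eq:lieb} whenever $k$ divides $l$, see Proposition~\ref{pro:true}.
By averaging over submatrices, all cases would follow from the single inequality
\begin{equation}\label{eq:top}
 \prod_{i=1}^n\per A(i)\ \le\ (\per A)^{n-1},
\end{equation}
where $A(i)$ arises from $A$ by deleting the $i$th row and column.

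If a diagonal entry of $A$ vanishes, then so do both sides of~\eqref{eq:szasz}.
Otherwise we may rescale rows and columns and assume that $A$ is a
{\em correlation matrix}, that is, $a_{ii}=1$ for all~$i$. We measure the failure
of~\eqref{eq:top} by
$$
 M_n:=\max_A\ \bigg(\frac{\prod_{i=1}^n\per A(i)}{(\per A)^{n-1}}\bigg)^{1/n},
$$
the maximum being over the complex correlation matrices of order~$n$.
Thus \eqref{eq:top} asserts that $M_n=1$. Our main result determines the order of
growth of~$M_n$. All logarithms are natural.

\begin{theorem}\label{th:main}
For $n\ge1000$ we have
$$
 e^{-2}\big(\log n-\log\log n-\tfrac{15}{4}\big)\ \le\ M_n\ \le\ (e^{-1}+o(1))\log n ,
$$
and the lower bound is achieved by matrices of rank at most two.
In particular, \eqref{eq:top} is false for every $n\ge10^6$, and no factor of the
form $C^n$ on the right-hand side makes it true for all~$n$.
\end{theorem}

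The failure is not limited to consecutive orders.

\begin{theorem}\label{th:range}
There is a constant $\e>0$ such that for all integers $k,l$ with
$0<(1-\e)l\le k<l$ some correlation matrix $A$ of order $l$ satisfies $p_k(A)>p_l(A)$.
\end{theorem}

By continuity, the counterexamples may also be taken positive definite.

The permanent of a Gram matrix is the squared norm of the product of the
corresponding linear forms. So it is a function on the Chow variety of products of
$n$ linear forms. In two variables this variety is the whole space of forms, and we
may choose the form first and obtain the vectors by factoring it. We choose a form
whose mass is spread evenly over the sphere. Wherever its zeros lie, dividing by a
linear factor then produces a logarithmically large integral.

\subsection{Related work}

Surveys of permanental analogues of determinantal inequalities can be found
in~\cite{wanless,fzhang}. Shchesnovich~\cite{shch} refuted the permanent-on-top
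conjecture, and Drury~\cite{drury} refuted the analogue of Oppenheim's inequality
proposed by Bapat and Sunder. Both used small explicit matrices of rank two.
On the positive side, T.~Zhang~\cite{tzhang} recently proved Chollet's conjecture,
and Sra~\cite{sra} announced a proof of Lieb's dominance conjecture for immanants.

For determinants, Sz\'asz's inequality is an averaged form of Koteljanskii's
inequality. The reversed Koteljanskii inequality for permanents fails already in
order three. Indeed, for a correlation matrix with $a_{23}=0$ and $a_{12}a_{13}\ne0$,
$$
 \per A=1+|a_{12}|^2+|a_{13}|^2<\per A[\{1,2\}]\cdot\per A[\{1,3\}] .
$$
This example does not survive averaging, since \eqref{eq:top} holds for $n=3$.

Our tools are known in other contexts. The equidistribution of the mass of random
forms was studied by Shiffman and Zelditch~\cite{sz}, and we prove the quantitative
version that we need. Jensen's formula is the usual way to bound the density of
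zeros in Fock space, cf.~\cite{zhu}. The last step of our upper bound compares a
permanent with a Gaussian determinant, as in the relaxation of Anari and
Ebrahimnejad~\cite{ae}.

Our counterexamples are complex and come from a probabilistic argument. We have not
tried to optimize the threshold $10^6$. The following questions remain open.

\begin{problem}
Does \eqref{eq:top} hold for real symmetric matrices?
Does $M_n/\log n$ converge, and if so, to which value in $[e^{-2},e^{-1}]$?
\end{problem}

\section{Preliminaries}

We write $\langle x,z\rangle:=x^*z$ for $x,z\in\C^d$. A correlation matrix $A$ is the
Gram matrix of unit vectors $x_1,\ldots,x_n\in\C^d$. We attach to them the forms
$$
 \ell_i(z):=\langle x_i,z\rangle,\qquad F:=\ell_1\cdots\ell_n .
$$
Let $z$ be a standard complex Gaussian vector, with density $\pi^{-d}e^{-\|z\|^2}$.
Wick's formula, cf.~\cite[Prop.~2.8]{yp}, states that
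\begin{equation}\label{eq:wick}
 \per A=\E\,|F(z)|^2,\qquad \per A(i)=\E\,|F(z)/\ell_i(z)|^2 .
\end{equation}
By~\eqref{eq:lieb}, all principal permanents of $A$ are at least one, and the numbers
$$
 c_i:=\per A(i)/\per A
$$
lie in $(0,1]$. In this notation,
\begin{equation}\label{eq:M}
 M_n^n=\max_A\ c_1\cdots c_n\per A .
\end{equation}

Let $\sigma$ denote the uniform probability measure on the unit sphere
$\mathbb S\subseteq\C^2$. For a unit vector $x$, the function
$|\langle x,z\rangle|^2$ is uniformly distributed on $[0,1]$ under~$\sigma$.
A nonzero binary form $F$ defines the probability measure
$$
 d\mu_F:=\frac{|F|^2\,d\sigma}{\int|F|^2\,d\sigma}
$$
on $\mathbb S$, which depends on $F$ only up to a scalar.

\begin{lemma}\label{le:rank2}
If $A$ is the Gram matrix of unit vectors $x_1,\ldots,x_n\in\C^2$, then
$$
 c_i=\frac1{n+1}\int\frac{d\mu_F}{|\ell_i|^2},\qquad
 (\per A)^{1/n}\ \ge\ \frac{n+1}{e^2}.
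$$
\end{lemma}

\begin{proof}
For a standard Gaussian $z\in\C^2$, the norm and the direction are independent, and
$\E\|z\|^{2j}=(j+1)!$. Hence \eqref{eq:wick} becomes
$$
 \per A=(n+1)!\int|F|^2\,d\sigma,\qquad
 \per A(i)=n!\int|F/\ell_i|^2\,d\sigma ,
$$
which gives the formula for~$c_i$.

We have $\int\log|\ell_i|^2\,d\sigma=\int_0^1\log u\,du=-1$.
So $\int|F|^2\,d\sigma\ge e^{-n}$ by Jensen's inequality. Finally,
$(n+1)^n/n!=\prod_{j=1}^n(1+1/j)^j\le e^n$, whence $(n+1)!\ge((n+1)/e)^n$.
\end{proof}

The next estimate is standard, cf.~\cite[Lemma~1]{lm}.

\begin{lemma}\label{le:tail}
Let $T\ne0$ be a positive semidefinite matrix and $g$ a standard complex Gaussian
vector. Then $\Prob\{g^*Tg\le\tr T-t\}\le\exp\big(-t^2/(2\tr T^2)\big)$ for $t>0$.
\end{lemma}

\begin{proof}
Let $\tau_j\ge0$ be the eigenvalues of $T$ and $s>0$. Since $\log(1+u)\ge u-u^2/2$
for $u\ge0$,
$$
 \E\,e^{-s g^*Tg}=\prod_j(1+s\tau_j)^{-1}\le\exp\big(-s\tr T+\tfrac12s^2\tr T^2\big).
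$$
Apply Markov's inequality with $s=t/\tr T^2$.
\end{proof}

It is convenient to express $p_k$ by an average. If $S$ is a uniformly random
$k$-subset of $[n]$, then
\begin{equation}\label{eq:f}
 f_k(A):=\frac1k\,\E\log\per A[S]=\frac1n\log p_k(A).
\end{equation}

\begin{proposition}\label{pro:true}
Inequality~\eqref{eq:szasz} holds if $k$ divides $l$, and it holds if $k\le2$.
\end{proposition}

\begin{proof}
Let $l=k_1+\cdots+k_q$. Choose a random $l$-subset and split it at random into parts
of the sizes $k_j$. Each part is uniformly distributed among the subsets of its
size, so \eqref{eq:lieb} implies $lf_l\ge\sum_jk_jf_{k_j}$. This settles the case
$k\mid l$. For $k=2$ and odd $l$ we use parts of the sizes $3,2,\ldots,2$, and it
remains to prove \eqref{eq:top} for $n=3$.

Put $u:=\frac13(|a_{12}|^2+|a_{13}|^2+|a_{23}|^2)\le1$ and
$t:=\mathrm{Re}(a_{12}a_{23}a_{31})$, so that $|t|\le u^{3/2}$. We have
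$\per A=1+3u+2t$ and $\det A=1-3u+2t\ge0$. If $u\le\frac14$, then $2|t|\le u$.
If $u\ge\frac14$, then $\per A\ge6u\ge1+2u$. In both cases $\per A\ge1+2u$, which is
the inequality of Grone and Pierce~\cite{gp} in order three. Therefore
$$
 \prod_{i=1}^3\per A(i)\le(1+u)^3\le(1+2u)^2\le(\per A)^2 . \qedhere
$$
\end{proof}

\section{Proofs}

We begin with the lower bound. By Lemma~\ref{le:rank2}, we need a binary form $F$
for which $\int|\ell|^{-2}d\mu_F$ is large for every linear factor $\ell$ of~$F$.
We achieve this for all linear forms at once, so that the zeros of $F$ never have to
be located.

\begin{theorem}\label{th:flat}
For every $n\ge1000$ there is a nonzero binary form $F$ of degree $n$ such that
$$
 \int\frac{d\mu_F(z)}{|\langle x,z\rangle|^2}\ \ge\ \log n-\log\log n-\tfrac{15}4
 \qquad\mbox{for all $x\in\mathbb S$.}
$$
\end{theorem}

\begin{proof}
Put $N:=n+1$ and define $\eta\in(0,1)$ by $\eta^2:=2(\log N)/N$.
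Let $Y\subseteq\mathbb S$ be a maximal set of points with mutual distances greater
than~$\eta$. Every point of $\mathbb S$ has distance at most $\eta$ from~$Y$.
Comparing volumes of balls in $\R^4$ gives
$$
 |Y|\le(1+2/\eta)^4\le\frac{81}{\eta^4}=\frac{81N^2}{4\log^2N}.
$$
For $y\in Y$ consider the function $\varphi_y(z):=(|\langle y,z\rangle|+\eta)^{-2}$
on~$\mathbb S$. If $\|x-y\|\le\eta$, then
\begin{equation}\label{eq:net}
 |\langle x,z\rangle|^{-2}\ge\varphi_y(z)\qquad\mbox{for all $z\in\mathbb S$.}
\end{equation}
As $r=|\langle y,z\rangle|$ has the density $2r$ on $[0,1]$, we get
\begin{align*}
 \int\varphi_y\,d\sigma&=\int_0^1\frac{2r\,dr}{(r+\eta)^2}
   =2\log\frac{1+\eta}{\eta}-\frac2{1+\eta}\ \ge\ \log\eta^{-2}-2,\\
 \int\varphi_y^2\,d\sigma&\le\int_0^\infty\frac{2r\,dr}{(r+\eta)^4}=\frac1{3\eta^2}.
\end{align*}

Let $H\subseteq L^2(\sigma)$ be the $N$-dimensional space of binary forms of
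degree~$n$, with an orthonormal basis $e_1,\ldots,e_N$. The function $\sum_j|e_j|^2$
does not depend on the basis. Hence it is unitarily invariant and equals $N$
everywhere on~$\mathbb S$. Let $T_y\colon H\to H$ be the multiplication by
$\varphi_y$, followed by the orthogonal projection onto~$H$. This operator is
positive semidefinite, and
\begin{align*}
 \tr T_y&=\sum_j\int\varphi_y|e_j|^2\,d\sigma\ \ge\ N(\log\eta^{-2}-2),\\
 \tr T_y^2&=\sum_j\|T_ye_j\|^2\ \le\ \sum_j\int\varphi_y^2|e_j|^2\,d\sigma
   \ \le\ \frac N{3\eta^2}.
\end{align*}

Now take $F:=\sum_jg_je_j$ with a standard complex Gaussian vector~$g$.
By Lemma~\ref{le:tail} with $t=N$, the inequality
\begin{equation}\label{eq:good}
 \int\varphi_y|F|^2\,d\sigma\ \ge\ N(\log\eta^{-2}-3)
\end{equation}
fails with probability at most $\exp(-3N\eta^2/2)=N^{-3}$. Thus the probability that
it fails for some $y\in Y$ is at most
$$
 \frac{81}{4N\log^2N}<\frac1{2N}<\frac1{N+1}.
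$$
The expectation of $\int|F|^2d\sigma$ is $N$. By Markov's inequality, this integral
exceeds $N+1$ with probability at most $N/(N+1)$. The two probabilities add up to
less than one. So some $F$ satisfies \eqref{eq:good} for all $y\in Y$ as well as
$\int|F|^2d\sigma\le N+1$.

The number $L:=\log\eta^{-2}-3=\log N-\log\log N-\log2-3$ is positive for $N>1000$.
In particular, $F\ne0$. From \eqref{eq:net} and \eqref{eq:good} we obtain, for every
$x\in\mathbb S$,
$$
 \int\frac{d\mu_F(z)}{|\langle x,z\rangle|^2}\ \ge\ \frac{N}{N+1}\,L
 \ \ge\ L-\frac{\log N}{N}\ \ge\ L-0.01 .
$$
The assertion follows, since $u-\log u$ is increasing for $u\ge1$ and
$3.01+\log2<\frac{15}4$.
\end{proof}

\begin{proposition}\label{pro:lower}
For every $n\ge1000$ there is a correlation matrix $A$ of order $n$ and rank at most
two such that, for all $i$,
$$
 \per A(i)\ \ge\ e^{-2}\big(\log n-\log\log n-\tfrac{15}4\big)\,(\per A)^{(n-1)/n}.
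$$
\end{proposition}

\begin{proof}
Up to a scalar, the form $F$ of Theorem~\ref{th:flat} factors as
$\prod_i\langle x_i,z\rangle$ with unit vectors $x_i\in\C^2$. Let $A$ be their Gram
matrix. By Lemma~\ref{le:rank2},
$$
 \frac{\per A(i)}{(\per A)^{(n-1)/n}}=c_i\,(\per A)^{1/n}
 \ \ge\ e^{-2}\int\frac{d\mu_F}{|\ell_i|^2},
$$
and Theorem~\ref{th:flat} bounds the integral from below.
\end{proof}

We turn to the upper bound, which concerns matrices of any rank. It reduces to the
following statement in one variable.

\begin{lemma}\label{le:zeros}
Let $p\in\C[\zeta]$ be a nonzero polynomial of degree at most $n$, where $n\ge1$, and
let $\zeta_j$ be its zeros, listed with multiplicity. Let $\nu$ be the probability
measure on $\C$ with density proportional to $|p(\zeta)|^2e^{-|\zeta|^2}$. Then
$$
 \int\sum_j\frac{d\nu(\zeta)}{|\zeta-\zeta_j|^2}\ \le\ \log n+4 .
$$
\end{lemma}

\begin{proof}
Put $G(\zeta):=\log|p(\zeta)|^2-|\zeta|^2$ and $u_j:=|\zeta-\zeta_j|^2$. For $s>0$ let
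$$
 W_s(\zeta):=\sum_j\log^+(s/u_j).
$$
If $p(\zeta)\ne0$, Jensen's formula shows that the mean of $G$ over the circle with
center $\zeta$ and radius $\sqrt s$ equals $G(\zeta)+W_s(\zeta)-s$. By convexity,
$$
 e^{G(\zeta)+W_s(\zeta)-s}\ \le\
 \frac1{2\pi}\int_0^{2\pi}e^{G(\zeta+\sqrt s\,e^{i\theta})}\,d\theta .
$$
We integrate over $\zeta$ and use the translation invariance of Lebesgue measure.
This yields
\begin{equation}\label{eq:W}
 \int e^{W_s}\,d\nu\le e^s,\qquad\mbox{and hence}\qquad \int W_s\,d\nu\le s .
\end{equation}

The integral $\int_1^\infty\log^+(s/u)\,s^{-2}ds$ equals $1/u$ if $u\ge1$, and it is
at least one if $0<u<1$. Moreover,
$\sum_j(u_j^{-1}-1)^+\le\prod_j\max(1,u_j^{-1})-1=e^{W_1}-1$. Therefore
$$
 \sum_j\frac1{u_j}\ \le\ e^{W_1}-1+\int_1^\infty W_s\,\frac{ds}{s^2}.
$$
For $s\ge n$ we have $W_s\le W_n+n\log(s/n)$, as there are at most $n$ zeros.
Using \eqref{eq:W}, we see that the integral in the assertion is at most
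$$
 e-1+\int_1^n\frac{ds}s+\int_n^\infty\big(n+n\log(s/n)\big)\frac{ds}{s^2}
 =\log n+e+1 . \qedhere
$$
\end{proof}

\begin{proposition}\label{pro:upper}
With $\la:=\log n+4$ we have
$$
 M_n\ \le\ \frac{\la}{e}\cdot\frac{\la}{\la-1}\cdot\la^{1/\la}\ \le\ \la .
$$
\end{proposition}

\begin{proof}
Let $A$ be the Gram matrix of unit vectors $x_1,\ldots,x_n\in\C^d$. We claim that
\begin{equation}\label{eq:frame}
 \sum_{i=1}^nc_i\,|\ell_i(v)|^2\le\la\qquad\mbox{for all unit vectors $v\in\C^d$.}
\end{equation}
Decompose the Gaussian vector as $z=\zeta v+z'$ with $z'\perp v$, so that $\zeta$ and
$z'$ are independent. For almost all $z'$, the polynomial $p(\zeta):=F(\zeta v+z')$
is nonzero. Its zeros are the numbers $\zeta_i:=-\ell_i(z')/\ell_i(v)$, for the
indices $i$ with $\ell_i(v)\ne0$. For these indices,
$$
 |\ell_i(v)|^2\,|F(z)/\ell_i(z)|^2=|p(\zeta)|^2/|\zeta-\zeta_i|^2 .
$$
We apply Lemma~\ref{le:zeros} for fixed $z'$ and then average over~$z'$. In view
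of~\eqref{eq:wick}, the result is $\sum_i|\ell_i(v)|^2\per A(i)\le\la\per A$.
This proves~\eqref{eq:frame}.

Consider the positive semidefinite matrix $Q:=\la^{-1}\sum_ic_ix_ix_i^*$.
Its eigenvalues lie in $[0,1]$ by~\eqref{eq:frame}, and $\tr Q\le n/\la$ because
$c_i\le1$. Let $0<\theta<1$. The inequality $u\le e^{\theta u-1}/\theta$ gives
$$
 \frac{c_1\cdots c_n\per A}{\la^n}=\E\prod_{i=1}^n\frac{c_i|\ell_i(z)|^2}{\la}
 \ \le\ \frac{\E\,e^{\theta z^*Qz}}{(e\theta)^n}
 =\frac1{(e\theta)^n\det(I-\theta Q)} .
$$
For $0\le t\le1$ we have $1-\theta t\ge(1-\theta)^t$. Hence
$\det(I-\theta Q)\ge(1-\theta)^{n/\la}$. Choosing $\theta=1-1/\la$ and
using~\eqref{eq:M}, we obtain the first bound. The second one follows from
$\la/(\la-1)\le4/3$ and $\la^{1/\la}\le e^{1/e}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The two bounds are given by Proposition~\ref{pro:lower} and
Proposition~\ref{pro:upper}. For $n\ge10^6$ we have
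$\log n-\log\log n-\frac{15}4>7.43>e^2$, so that $M_n>1$.
\end{proof}

\begin{remark}
For $n\ge10^6$, the matrices of Proposition~\ref{pro:lower} violate even the weaker
inequality $\min_i\per A(i)\le(\per A)^{(n-1)/n}$. Their rank is exactly two, since
a correlation matrix of rank one has $\per A=n!$ and $\per A(i)=(n-1)!$, and thus
satisfies~\eqref{eq:top}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:range}]
Fix a correlation matrix $B$ of order $b:=10^6$ that violates~\eqref{eq:top}, and put
$K:=\log\per B\ge0$. For $0\le j\le b$ define
$$
 h(j):=\E\log\per B[S]-(1-j/b)K ,
$$
where $S$ is a uniformly random subset of $[b]$ of size $b-j$, and the empty
permanent is one. Then $h(0)=0$ and $\delta:=h(1)>0$. Moreover, $h(j)\ge-K$ for all
$j$, as principal permanents of $B$ are at least one. It follows that
\begin{equation}\label{eq:h}
 h(j)\ \ge\ \delta j-(\delta+K)\,j(j-1)\qquad(0\le j\le b).
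\end{equation}
Indeed, equality holds for $j\le1$, and the right-hand side is at most $-K$ for $j\ge2$.

Put $\e:=\delta/(2b(\delta+K))$. Suppose that $t:=l-k$ satisfies $1\le t\le\e l$.
Then $l>b$, and we write $l=qb+r$ with $q\ge1$ and $0\le r<b$. Let $A$ be the direct
sum of $q$ copies of $B$ and the identity matrix of order~$r$. Choose a random
$k$-subset $S$ of $[l]$, and let $J$ count the indices of the first copy of $B$ that
are missing from~$S$. We have
$$
 \E J=\frac{bt}l\le\frac{\delta}{2(\delta+K)},\qquad
 \E\,J(J-1)=\frac{b(b-1)\,t(t-1)}{l(l-1)}\le(\E J)^2 .
$$
Given $J$, the set of missing indices of this copy is uniformly distributed.
Since the permanent is multiplicative on direct sums and $1-\E J/b=k/l$, we get
from~\eqref{eq:h}
$$
 \E\log\per A[S]-\frac kl\log\per A=q\,\E\,h(J)
 \ \ge\ q\,\E J\,\big(\delta-(\delta+K)\E J\big)>0 .
$$
By~\eqref{eq:f}, this means $p_k(A)>p_l(A)$.
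\end{proof}

Finally, the upper bound shows how much of Sz\'asz's inequality remains valid for
arbitrary $k$ and~$l$.

\begin{corollary}
Let $A$ be positive semidefinite of order $n$, let $1\le k<l\le n$, and let $r$ be the
remainder of $l$ modulo~$k$. Then
$$
 p_k(A)\ \le\ (\log l+4)^{nr/(l-r)}\,p_l(A).
$$
\end{corollary}

\begin{proof}
We may assume that $A$ is a correlation matrix. Averaging the definition of $M_{j+1}$
over the principal submatrices of order $j+1$ gives
$f_j-f_{j+1}\le j^{-1}\log M_{j+1}$. We sum this over $l-r\le j<l$ and use
Proposition~\ref{pro:upper} to obtain
$$
 f_{l-r}-f_l\ \le\ \frac r{l-r}\,\log(\log l+4).
$$
Since $k$ divides $l-r$, Proposition~\ref{pro:true} gives $f_k\le f_{l-r}$.
The assertion follows from~\eqref{eq:f}.
\end{proof}

\end{document}
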